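\documentclass[journal,onecolumn,a4paper,12pt]{IEEEtran}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{mydef}{Definition}
\newtheorem{mycor}{Corollary}
\newtheorem{myprop}{Proposition}
\newtheorem{mythe}{Theorem}
\newtheorem{mylem}{Lemma}

\DeclareMathOperator{\DMC}{DMC}
\DeclareMathOperator{\MP}{MP}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Was}{\mathsf{W}_1}

\begin{document}
\sloppy

\title{An Elementary Proof that the Noisiness and Weak-$\ast$
Topologies on DMC Spaces Coincide}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Up to equivalence, a discrete memoryless channel is described both by its
optimal guessing probabilities and by its Blackwell measure. The first
description gives the noisiness topology and the second gives the weak-$\ast$
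topology. A theorem of Nasser states that the two topologies are equal. We give
a short, self-contained proof in which both inclusions follow from one
inequality, obtained by placing a tent function at each atom of the Blackwell
measure. The proof uses no compactness, completion, coupling or density
theorem. We also show that the same functions bound the Wasserstein distance in
terms of the noisiness distance, linearly when one of the channels is fixed.
\end{abstract}

\section{Introduction}

Channels with different output alphabets cannot be compared entry by entry.
One can compare instead how well a receiver guesses a message sent through
them, or how the posterior distribution of the input is distributed. These two
comparisons define the \emph{noisiness topology} and the \emph{weak-$\ast$
topology} on the equivalence classes of channels with a fixed input alphabet.
The main theorem of Nasser's study of these spaces
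\cite[Theorem~5]{Nasser} is that the two topologies are the same. It answers the
question, raised in the introduction of that paper, of whether the weak-$\ast$
topology is natural.

The proof in \cite{Nasser} bounds the noisiness distance by a Wasserstein
distance through a coupling, approximates balanced measures by finitely
supported balanced measures, extends the canonical bijection to the
completions, and concludes by compactness.\footnote{In the arXiv version, whose
numbering we follow, the extension is shown to be continuous, closed and
surjective, but its injectivity is not verified.
Corollary~\ref{corCompletion} below includes this point.} It relies on the
characterizations of equivalence by Blackwell measures
\cite{Blackwell51,Blackwell53,Torgersen} and by guessing probabilities
\cite{Buscemi}.

A shorter proof can be adapted from the classical treatment of Le Cam's distance
between experiments \cite{LeCam,Torgersen}. Differences of maxima of linear
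functions are dense among the continuous functions on the simplex, by the
lattice form of the Stone--Weierstrass theorem, and this gives one inclusion.
Weak-$\ast$ convergence is uniform over bounded equicontinuous families, by the
Arzel\`a--Ascoli theorem (see also \cite{RangaRao}), and this gives the other.

In this paper, we show that none of these tools is needed. A Blackwell measure
has finitely many atoms, and we place a small tent function at each of them.
The integral of a tent is continuous in both topologies
(by Lemma~\ref{lemTent} for the noisiness topology, and by definition for the
weak-$\ast$ one). These finitely many integrals control the integral of every
function that varies little near the atoms (Lemma~\ref{lemLocal}). The theorem
and both characterizations of equivalence then follow from the definitions,
without any cited result.

Several ingredients are borrowed. Writing an optimal payoff as the integral of
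a convex function of the posterior goes back to Blackwell \cite{Blackwell51},
and taking differences of such functions is part of the classical argument
above. Shifting and rescaling a payoff into a guessing problem is a standard
device; see, e.g., \cite{Buscemi}. Passing from a one-sided bound to a
two-sided one by complementation is familiar from the portmanteau theorem.
Gensbittel, P\k{e}ski and Renault \cite[Theorem~3]{GPR} localize near the
atoms of the limit in a related theorem on zero-sum games. Our contribution is
to observe that one finite family of explicit test functions gives both
inclusions at once.

Section~\ref{secPrelim} contains the definitions. The two lemmas are proved in
Section~\ref{secTents}, and the theorem in Section~\ref{secMain}.
Section~\ref{secCons}, which the proof of the theorem does not use, recovers
naturality and Theorems~3 and~4 of \cite{Nasser}, and compares the noisiness
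and Wasserstein distances.

\section{Preliminaries}
\label{secPrelim}

\subsection{Notations}

We write $[m]=\{1,\ldots,m\}$, and $\Delta_A$ for the set of probability
distributions on a finite set $A$. The input alphabet $\X$ is a fixed set of
size $k\geq1$. On $\mathbb{R}^{\X}$ we use the norm $\|v\|=\max_x|v(x)|$, for
which $\Delta_{\X}$ has diameter at most $1$.

\subsection{Channels and Blackwell measures}

For a finite set $\Y$, let $\DMC_{\X,\Y}$ be the set of stochastic matrices
$W(y|x)$ from $\X$ to $\Y$. Channels are composed by
$(V\circ W)(z|x)=\sum_yV(z|y)W(y|x)$. We call $W$ and $W'$ \emph{equivalent} if
$W'=V\circ W$ and $W=V'\circ W'$ for some channels $V,V'$. The class of $W$ is
denoted by $\hat W$. The set of classes of channels with input alphabet $\X$
and any finite output alphabet is denoted by $\DMC_{\X,\ast}^{(o)}$.

Put $P_W^o(y)=\frac1k\sum_xW(y|x)$ and $\Imag(W)=\{y:P_W^o(y)>0\}$. For
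$y\in\Imag(W)$, the posterior $W_y^{-1}\in\Delta_{\X}$ is defined by
\begin{equation}
\label{eqBayes}
W(y|x)=k\,P_W^o(y)\,W_y^{-1}(x).
\end{equation}
The \emph{Blackwell measure} of $W$ is the probability measure
$$\MP_W=\sum_{y\in\Imag(W)}P_W^o(y)\,\delta_{W_y^{-1}}$$
on $\Delta_{\X}$. Its support $S_W$ is finite, and $\rank(W)=|S_W|$. We
abbreviate $\int f\,d\MP_W$ to $\E_W[f]$.

\subsection{The noisiness distance}

An \emph{encoder} is a distribution $p\in\Delta_{[m]\times\X}$, where $m\geq1$
is arbitrary. The optimal guessing probability and the \emph{noisiness
distance} are
$$P_c(p,W)=\sup_{D\in\DMC_{\Y,[m]}}\sum_{u,x,y}p(u,x)W(y|x)D(u|y),\qquad
d(W,W')=\sup_{p}|P_c(p,W)-P_c(p,W')|,$$
where the last supremum is over all encoders. Clearly $d$ is a pseudometric
bounded by $1$. For $q\in\Delta_{\X}$, define
$$\phi_p(q)=\max_{u\in[m]}\sum_xp(u,x)q(x).$$
Since $\sum_xp(u,x)\leq1$ for each $u$, the function $\phi_p$ is $1$-Lipschitz
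and takes values in $[0,1]$. An optimal decoder picks the best $u$ for each
$y$, so \eqref{eqBayes} gives
$P_c(p,W)=\sum_y\max_u\sum_xp(u,x)W(y|x)=k\,\E_W[\phi_p]$. Hence
\begin{equation}
\label{eqDist}
d(W,W')=k\sup_p\big|\E_W[\phi_p]-\E_{W'}[\phi_p]\big|.
\end{equation}

\section{Tent functions}
\label{secTents}

The \emph{tent} with center $s\in\mathbb{R}^{\X}$ and radius $0<r\leq1$ is the
continuous function $t_{s,r}:\Delta_{\X}\to[0,1]$ given by
\begin{equation}
\label{eqTent}
t_{s,r}(q)=\max\left\{0,\,1-\frac{\|q-s\|}{r}\right\}
=\frac{\max\{r,\|q-s\|\}-\|q-s\|}{r}.
\end{equation}

\begin{mylem}
\label{lemTent}
For all channels $W,W'$ and every tent, we have
$$\big|\E_W[t_{s,r}]-\E_{W'}[t_{s,r}]\big|\leq\frac{25k}{r}\,d(W,W').$$
\end{mylem}
\begin{proof}
Let $h$ be the maximum of $m$ affine functions $a_u:\Delta_{\X}\to[-2,2]$.
Denoting the vertices of $\Delta_{\X}$ by $e_x$, we have
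$3+a_u(q)=\sum_x(3+a_u(e_x))\,q(x)$. The coefficients $3+a_u(e_x)$ are positive
and their total $A$ is at most $5mk$. Dividing them by $A$ gives an encoder $p$
with $3+h=A\phi_p$. By \eqref{eqDist},
$$\big|\E_W[h]-\E_{W'}[h]\big|\leq5m\,d(W,W').$$
We may assume that the tent is not identically zero, so that $\|q-s\|\leq2$ on
$\Delta_{\X}$. Now $\|q-s\|$ is the maximum of the $2k$ affine functions
$\pm(q(x)-s(x))$, and $\max\{r,\|q-s\|\}$ is the maximum of these and one
constant. The lemma follows from \eqref{eqTent}, because $5(4k+1)\leq25k$.
\end{proof}

We call a radius $0<r\leq1$ \emph{admissible} for $W$ if distinct points of
$S_W$ are at distance at least $2r$. All sufficiently small radii are
admissible. For such a radius, at most one of the tents $t_{s,r}$, $s\in S_W$,
is non-zero at any given point. Define
$$\eta_{W,r}(W')=\sum_{s\in S_W}\big|\E_W[t_{s,r}]-\E_{W'}[t_{s,r}]\big|.$$

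\begin{mylem}
\label{lemLocal}
Let $r$ be admissible for $W$. Suppose that $f:\Delta_{\X}\to[0,1]$ satisfies
$|f(q)-f(s)|\leq\epsilon$ whenever $s\in S_W$ and $\|q-s\|<r$. Then, for every
channel $W'$,
$$\big|\E_W[f]-\E_{W'}[f]\big|\leq\epsilon+\eta_{W,r}(W').$$
\end{mylem}
\begin{proof}
Let $g=\sum_{s\in S_W}f(s)\,t_{s,r}$. Then $g=f$ on $S_W$. Moreover
$g\leq f+\epsilon$ everywhere: if $\|q-s\|<r$ for some $s\in S_W$, then
$g(q)\leq f(s)\leq f(q)+\epsilon$, and otherwise $g(q)=0$. Therefore,
$$\E_W[f]-\E_{W'}[f]\leq\epsilon+\E_W[g]-\E_{W'}[g]
\leq\epsilon+\eta_{W,r}(W').$$
Replacing $f$ by $1-f$ bounds the opposite difference.
\end{proof}

\section{Topologies on the space of equivalent channels}
\label{secMain}

\subsection{Representation of equivalent channels}

The next proposition ensures that the two topologies are well defined. It is
known \cite{Blackwell53,Torgersen,Buscemi}, but Lemma~\ref{lemTent} makes its
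proof short enough to include.

\begin{myprop}
\label{propEquiv}
The following are equivalent: (i) $\hat W=\hat W'$; (ii) $d(W,W')=0$;
(iii) $\MP_W=\MP_{W'}$.
\end{myprop}
\begin{proof}
(i)$\Rightarrow$(ii). A decoder $D$ for $V\circ W$ gives the decoder $D\circ V$
for $W$, so $P_c(p,V\circ W)\leq P_c(p,W)$. Apply this in both directions.

(ii)$\Rightarrow$(iii). By Lemma~\ref{lemTent},
$\E_W[t_{s,r}]=\E_{W'}[t_{s,r}]$. Letting $r\to0$ gives
$\MP_W(\{s\})=\MP_{W'}(\{s\})$ for every $s\in\Delta_{\X}$.

(iii)$\Rightarrow$(i). Let $\mu$ be the common measure. For $y\in\Imag(W)$, let
$V(\cdot|y)$ be $P_{W'}^o$ conditioned on the set of outputs of $W'$ whose
posterior is $W_y^{-1}$. Choose the other rows of $V$ arbitrarily. If
$z\in\Imag(W')$ has posterior $q$, then \eqref{eqBayes} gives
$$(V\circ W)(z|x)=\frac{P_{W'}^o(z)}{\mu(\{q\})}
\sum_{y:\,W_y^{-1}=q}k\,P_W^o(y)\,q(x)=k\,P_{W'}^o(z)\,q(x)=W'(z|x).$$
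For $z\notin\Imag(W')$ both sides vanish. Thus $W'=V\circ W$, and (i) follows
by symmetry.
\end{proof}

Consequently, $\E_W[f]$ depends only on $\hat W$, and $d$ is a metric on
$\DMC_{\X,\ast}^{(o)}$. It is the metric denoted by $d_{\X,\ast}^{(o)}$ in
\cite{Nasser}.

\subsection{The noisiness and weak-$\ast$ topologies}

\begin{mydef}
The \emph{noisiness topology} on $\DMC_{\X,\ast}^{(o)}$ is the topology of the
metric $d$. The \emph{weak-$\ast$ topology} is the coarsest one in which
$\hat W\mapsto\E_W[f]$ is continuous for every bounded continuous
$f:\Delta_{\X}\to\mathbb{R}$.
\end{mydef}

\begin{mythe}
\label{theMain}
For every finite input alphabet $\X$, the noisiness and weak-$\ast$ topologies
on $\DMC_{\X,\ast}^{(o)}$ coincide.
\end{mythe}
\begin{proof}
Fix a channel $W$.

Let $f$ be bounded and continuous. After an affine change of its values, we may
assume that $0\leq f\leq1$. Given $\epsilon>0$, the continuity of $f$ at the
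finitely many points of $S_W$ provides a radius $r$ to which
Lemma~\ref{lemLocal} applies. Together with Lemma~\ref{lemTent}, this gives,
for every $W'$,
$$\big|\E_W[f]-\E_{W'}[f]\big|\leq\epsilon+\frac{25k\rank(W)}{r}\,d(W,W').$$
So $\hat W'\mapsto\E_{W'}[f]$ is $d$-continuous at $\hat W$. As $W$ and $f$ are
arbitrary, every weakly-$\ast$ open set is $d$-open.

Conversely, let $r$ be admissible for $W$. Every $\phi_p$ satisfies the
hypothesis of Lemma~\ref{lemLocal} with $\epsilon=r$, so \eqref{eqDist} gives,
for every $W'$,
$$d(W,W')\leq k\big(r+\eta_{W,r}(W')\big).$$
Since tents are continuous, the set $\{\hat W':\eta_{W,r}(W')<r\}$ is
weakly-$\ast$ open. It contains $\hat W$ and lies in the $d$-ball of radius
$2kr$ about $\hat W$. As $r$ can be arbitrarily small, every $d$-open set is
weakly-$\ast$ open.
\end{proof}

\section{Consequences}
\label{secCons}

\subsection{Natural topologies}

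Let $\DMC_{\X,\Y}^{(o)}$ be the set of equivalence classes in $\DMC_{\X,\Y}$,
with the quotient of the Euclidean topology. We regard it as a subset of
$\DMC_{\X,\ast}^{(o)}$. Following \cite{Nasser}, we call a topology on
$\DMC_{\X,\ast}^{(o)}$ \emph{natural} if its restriction to each
$\DMC_{\X,\Y}^{(o)}$ is this quotient topology. The next corollary contains
\cite[Theorem~3]{Nasser}.

\begin{mycor}
\label{corNatural}
The topology of Theorem~\ref{theMain} is natural, and each
$\DMC_{\X,\Y}^{(o)}$ is compact, path-connected and metrizable.
\end{mycor}
\begin{proof}
Let $f$ be bounded and continuous. The term $P_W^o(y)f(W_y^{-1})$, read as $0$
when $P_W^o(y)=0$, is continuous in $W\in\DMC_{\X,\Y}$. This is clear where
$P_W^o(y)>0$, and follows from the boundedness of $f$ elsewhere. Summing over
$y$ shows that $W\mapsto\hat W$ is weakly-$\ast$ continuous, so the inclusion
$\DMC_{\X,\Y}^{(o)}\to\DMC_{\X,\ast}^{(o)}$ is continuous. Its domain is compact
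and path-connected, being a quotient of a compact convex set. Its target is
metrizable by Theorem~\ref{theMain}. A continuous injection of a compact space
into a Hausdorff space is an embedding.
\end{proof}

Write $K_n=\DMC_{\X,[n]}^{(o)}$. The \emph{strong topology} is the quotient of
the disjoint union topology on $\coprod_n\DMC_{\X,[n]}$. In other words, $F$ is
strongly closed if and only if $F\cap K_n$ is closed in $K_n$ for every $n$.
The usual argument for an increasing union of compact metric spaces now gives
\cite[Theorem~4]{Nasser}.

\begin{mycor}
\label{corStrong}
The strong topology is compactly generated, sequential and $T_4$.
\end{mycor}
\begin{proof}
See Appendix~\ref{appStrong}.
\end{proof}

\subsection{The Wasserstein distance and the completion}

For Borel probability measures $\mu,\nu$ on $\Delta_{\X}$, let
$\Was(\mu,\nu)$ be the supremum of $\int f\,d\mu-\int f\,d\nu$ over all
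$1$-Lipschitz $f:\Delta_{\X}\to[0,1]$. By Kantorovich--Rubinstein duality, this
is the first Wasserstein distance for the norm $\|\cdot\|$. It is a complete
metric on the set of these measures and induces their weak-$\ast$ topology
\cite[Chapter~6]{Villani}.

Part (a) of the following proposition is essentially the upper bound used in
\cite{Nasser}. Parts (b) and (c) are converse bounds.

\begin{myprop}
\label{propWass}
Let $W,W'$ be two channels, and put $\delta=d(W,W')$ and
$w=\Was(\MP_W,\MP_{W'})$. Then:
\begin{itemize}
\item[(a)] $\delta\leq kw$.
\item[(b)] $w\leq2\eta_{W,r}(W')\leq50k\rank(W)\,\delta/r$ for every $r$ that
is admissible for $W$.
\item[(c)] $w\leq\big(2+25k(k+1)(3/2)^k\big)\,\delta^{1/(k+2)}$.
\end{itemize}
\end{myprop}
\begin{proof}
See Appendix~\ref{appWass}.
\end{proof}

A probability measure on $\Delta_{\X}$ is \emph{balanced} if its barycenter is
the uniform distribution on $\X$.

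\begin{mycor}
\label{corCompletion}
The mapping $\hat W\mapsto\MP_W$ extends to a homeomorphism from the completion
of $(\DMC_{\X,\ast}^{(o)},d)$ onto the space of balanced measures with the
weak-$\ast$ topology.
\end{mycor}
\begin{proof}
See Appendix~\ref{appCompletion}.
\end{proof}

\section{Conclusion}

The noisiness and weak-$\ast$ topologies agree because the sets
$\{\eta_{W,r}<r\}$ form a neighborhood basis of $\hat W$ in both.
Proposition~\ref{propWass} shows that a single admissible radius is enough,
since $d(W,W')\leq2k\,\eta_{W,r}(W')$. Convergence to $\hat W$ can therefore be
tested with $2\rank(W)$ fixed encoders, each having at most $2k+1$ messages,
whatever the ranks of the approximating channels. We have not tried to optimize
the constants, or the exponent in Proposition~\ref{propWass}(c).

\appendices

\section{Proof of Corollary \ref{corStrong}}
\label{appStrong}

By Corollary~\ref{corNatural}, $K_1\subset K_2\subset\cdots$ are compact
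subspaces of $(\DMC_{\X,\ast}^{(o)},d)$. Hence the strong topology is finer than
the noisiness topology, is Hausdorff, and induces on each $K_n$ its compact
metric topology. If a set is sequentially closed, or meets every compact set in
a closed set, then it meets every $K_n$ in a closed set and so is strongly
closed. Thus the strong topology is sequential and compactly generated.

Let $A,B$ be disjoint strongly closed sets. We construct continuous functions
$f_n:K_n\to[0,1]$ that equal $0$ on $A\cap K_n$, equal $1$ on $B\cap K_n$, and
equal $f_{n-1}$ on $K_{n-1}$, where $K_0=\emptyset$. By induction, these
prescriptions agree on the overlaps of the three closed sets, so they define a
continuous function on their union. Tietze's theorem (a continuous
$[0,1]$-valued function on a closed subset of a metric space extends to the
whole space) then supplies $f_n$. The common extension of all the $f_n$ is
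strongly continuous and separates $A$ from $B$. This proves normality.

\section{Proof of Proposition \ref{propWass}}
\label{appWass}

Part (a) follows from \eqref{eqDist}. For the other parts, fix a $1$-Lipschitz
function $f:\Delta_{\X}\to[0,1]$.

For (b), let $g=\sum_{s\in S_W}(1+f(s))\,t_{s,r}-1$, so that $g=f$ on $S_W$. If
$\|q-s\|<r$ for some $s\in S_W$, then
$$g(q)=f(s)-\frac{1+f(s)}{r}\,\|q-s\|\leq f(s)-\|q-s\|\leq f(q),$$
and otherwise $g(q)=-1\leq f(q)$. Therefore,
$\E_W[f]-\E_{W'}[f]\leq\E_W[g]-\E_{W'}[g]\leq2\eta_{W,r}(W')$. The second
inequality of (b) follows from Lemma~\ref{lemTent}.

For (c), we may assume $\delta>0$ by Proposition~\ref{propEquiv}. Put
$r=\delta^{1/(k+2)}\leq1$. Extend $f$ to a $1$-Lipschitz function
$\mathbb{R}^{\X}\to[0,1]$ by the formula
$s\mapsto\min\{1,\inf_{q\in\Delta_{\X}}(f(q)+\|q-s\|)\}$. For
$q\in\Delta_{\X}$, the function $s\mapsto t_{s,r}(q)$ vanishes outside
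$Q=[-1,2]^{\X}$, and its Lebesgue integral is
$$c=\int_0^1\big(2r(1-\lambda)\big)^k\,d\lambda=\frac{(2r)^k}{k+1}.$$
Thus $g(q)=c^{-1}\int_Qf(s)\,t_{s,r}(q)\,ds$ is an average of values of $f$
within distance $r$ of $q$, and $|g-f|\leq r$ on $\Delta_{\X}$. Applying
Lemma~\ref{lemTent} under the integral, we get
$$\E_W[f]-\E_{W'}[f]\leq2r+\frac{3^k}{c}\cdot\frac{25k}{r}\,\delta
=\big(2+25k(k+1)(3/2)^k\big)\,r.$$

\section{Proof of Corollary \ref{corCompletion}}
\label{appCompletion}

By parts (a) and (c) of Proposition~\ref{propWass}, the mapping
$\hat W\mapsto\MP_W$ and its inverse are uniformly continuous. It therefore
extends to a homeomorphism from the completion onto the $\Was$-closure of the
set of Blackwell measures. These measures are balanced by \eqref{eqBayes}, and
weak-$\ast$ limits of balanced measures are balanced.

Conversely, let $\mu$ be balanced and let $\epsilon>0$. Partition $\Delta_{\X}$
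into finitely many Borel sets of diameter at most $\epsilon$, and move the mass
of each cell of positive measure to its $\mu$-barycenter. No point moves by more
than $\epsilon$. The resulting measure $\nu$ is balanced and finitely
supported, and $\Was(\mu,\nu)\leq\epsilon$. Finally, $\nu$ is the Blackwell
measure of the channel $W(q|x)=k\,\nu(\{q\})\,q(x)$ with output alphabet
$\supp(\nu)$.

\end{document}
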